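\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cov}{Cov}
\numberwithin{equation}{section}

\title{A short proof of metastability for the contact process with two types of particles and priorities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two species evolve on $[-N+1,N]\cap\Z$ as supercritical contact processes of finite range, and each can displace the other in one half of the interval. Pent\'on Machado showed that the time at which the first species disappears is asymptotically exponential, and that its logarithm divided by $N$ converges to a positive constant. We give a short proof of both theorems, for every range and every supercritical rate. Correlation inequalities replace the construction of barriers. The only estimate taken from the theory of the contact process is that one species alone survives in an interval for an exponentially long time.
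\end{abstract}

\section{Introduction}

A finite system is metastable if it stays near an apparent equilibrium for a very long time and then leaves it without warning. In the pathwise approach of \cite{CGOV}, the lack of warning is expressed by an exponential limit law for the rescaled exit time.

The contact process \cite{H74} is a basic example. For the nearest neighbor process on an interval, the exponential law of the extinction time was obtained in \cite{CGOV} for large birth rates and in \cite{S85} for all supercritical rates. The logarithmic asymptotics of this time were found in \cite{DL,DS}. Mountford treated higher dimensions in \cite{M93,M99} by means of a \emph{regeneration} property: a process that is still alive has soon forgotten its initial state. General graphs are studied in \cite{MMVY,SV}.

The following two-type model was introduced by Pent\'on Machado in \cite{PM}. A site of $\Z$ is empty or holds one particle, of type $1$ or $2$. A particle dies at rate $1$, and sends an offspring of its own type at rate $\lambda$ to each other site within distance $R$. A birth onto an empty site always succeeds. A birth onto the other type succeeds for type $1$ only in $(-\infty,0]$, and for type $2$ only in $[1,\infty)$. We fix $R\geq1$ and $\lambda>\lambda_c(R)$, so that the classical (one-type) process on $\Z$ started from one particle survives with probability $\theta>0$.

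We reprove the two theorems of \cite{PM} on the first extinction time in $[-N+1,N]$. The original proof adapts the descendancy barriers of \cite{AMPV} to finite volume, working inside the renormalization of \cite{MS}; similar tools are used in \cite{PM2} for the model on $\Z$. It also needs the sharp estimates of \cite{DL,DS}, which were proved for $R=1$ and are assumed there to extend to $R>1$. We use neither the barriers nor those estimates. Since extinction takes an exponential time, we can afford to wait for any event of probability $e^{-o(N)}$, and three simple arguments are then enough.
\begin{itemize}
\item A covariance bound turns a crude estimate on connecting two points into regeneration for the classical process.
\item Closing the border between the two halves changes only $o(N)$ sites on average, and these can be emptied by hand. This gives regeneration for two types.
\item The extinctions of the two types are negatively correlated. So losing one type is at least as likely as the square root of the probability of losing both, and this gives the sharp exponent.
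\end{itemize}
We keep from \cite{PM} the plan of deducing the exponential law from regeneration, which goes back to \cite{M93}, and one observation that is credited in the proof of Proposition \ref{home}. Other borrowed ideas are credited where they appear.

Section \ref{settings} contains the notation, the theorems and the results we quote. Section \ref{crossings} gives the connection estimate, and Section \ref{classical} treats the classical process. The exponential law is proved in Section \ref{meta} and the logarithmic asymptotics in Section \ref{log}.

\section{Settings}\label{settings}

All processes are built on one Harris construction. Each site carries a Poisson process of \emph{crosses} of rate $1$, and each ordered pair $(x,y)$ with $0<|x-y|\leq R$ carries a Poisson process of \emph{arrows} of rate $\lambda$, all independent. A \emph{path} moves forward in time, may follow arrows, and avoids crosses. We write $(x,s)\to(y,t)$ if a path joins these two points. Spatial intervals are intervals of $\Z$.

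For a finite interval $I$ and $A\subset I$, the classical contact process in $I$ is
$$\xi^{A,I}_t=\{y: (x,0)\to(y,t)\text{ inside }I\text{ for some }x\in A\},\qquad \xi^I_t=\xi^{I,I}_t.$$
The process \emph{restarted at time $s$} is defined like $\xi^I$, with paths that begin at time $s$. From then on it contains $\xi^I$, which contains $\xi^{A,I}$. Let $T_n$ be the extinction time of $\xi^{[1,n]}$ and let $m_n=\E T_n$. Restarting gives $\pr(T_n>jt)\leq\pr(T_n>t)^j$, and summing over $j\geq0$ gives, as in \cite[Lemma 4.5]{MMVY},
\begin{equation}\label{geom}
\pr(T_n\leq t)\leq t/m_n.
\end{equation}
Say that a site is \emph{cleared} during a unit time interval if it has a cross and no outgoing arrow there. Sites are cleared independently, with probability $\kappa=(1-e^{-1})e^{-2R\lambda}$. Thus $\pr(T_n\leq 1)\geq\kappa^n$, and $1\leq m_n\leq\kappa^{-n}$.

The two-type process lives on $V=V_1\cup V_2$, where $V_1=[-N+1,0]$ and $V_2=[1,N]$. A cross empties its site. At an arrow from $y\in V$ to $x\in V_i$, the site $x$ takes type $i$ if $x$ or $y$ holds type $i$. Failing that, it takes the other type if $x$ or $y$ holds that type, and otherwise it stays empty. We write $\zeta^\omega_t$ for the process started from $\omega\in\{0,1,2\}^V$, and $\tau^\omega_N$ for the first time at which some type is absent. For $\omega=\one_{V_1}+2\cdot\one_{V_2}$ we drop the superscript.

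Two properties are immediate. If types are ignored, $\zeta^\omega$ is the classical process in $V$. Also,
\begin{equation}\label{priority}
\text{a path inside $V_i$ that starts from type $i$ carries type $i$ throughout.}
\end{equation}
In particular type $i$ occupies $\xi^{V_i}_t$ in $\zeta_t$, so \eqref{geom} gives
\begin{equation}\label{lower}
\pr(\tau_N\leq t)\leq 2t/m_N.
\end{equation}

These are the two theorems of \cite{PM}.

\begin{theorem}\label{thm1}
Define $\beta_N$ by $\pr(\tau_N\geq\beta_N)=e^{-1}$. Then $\tau_N/\beta_N$ converges in distribution to an exponential random variable of rate $1$.
\end{theorem}

\begin{theorem}\label{thm2}
The limit $c_\infty=\lim_n n^{-1}\log m_n$ exists in $(0,\infty)$, and $N^{-1}\log\tau_N\to c_\infty$ in probability.
\end{theorem}

We quote four classical facts.
\begin{itemize}
\item[(F1)] \emph{Exponential survival.} There is $c>0$ such that $m_n\geq e^{cn}$ for all large $n$ (see Remark \ref{block}).
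\item[(F2)] \emph{The FKG inequality} \cite{BG91}. Call an event increasing if it is preserved by adding arrows and deleting crosses. Increasing events have nonnegative covariance.
\item[(F3)] \emph{Harris' theorem} \cite{H77}, \cite[Theorem II.2.14]{L85}. Suppose that a continuous-time Markov chain on a finite partially ordered set is monotone, jumps only between comparable states, and starts from a fixed state. Then increasing functions of its state at time $t$ have nonnegative covariance.
\item[(F4)] \emph{The de Bruijn--Erd\H{o}s lemma} \cite{dBE}, \cite[Section 4]{FR}. Suppose that $x_n=O(n)$ and that $x_{a+b}\geq x_a+x_b-C(a+b)^{3/4}$ whenever $a$ is large and $a\leq b\leq 2a$. Then $x_n/n$ converges.
\end{itemize}

\begin{remark}\label{block}\upshape
For $R=1$, see \cite{DS} for (F1). For general $R$ it is the usual consequence of the comparison with oriented percolation, which we recall. Fix $p<1$. By \cite{MS} and \cite{LSS} (see \cite[Section 3]{PM2} for a restatement), there are constants $K,L,L'>0$ and a coupling with oriented site percolation of density $p$ with the following property. Every open path from level $0$ to level $j$ in the columns $[0,M]$ yields a path of the Harris construction from time $0$ to time $L'j$ inside $[-K,LM+K]$. If there is no such open path, a blocking contour crosses the strip. For $p$ near $1$, the contour count of \cite{D84} bounds the probability of this by $Cj2^{-M}$. Taking $j=\lfloor 2^M/(2C)\rfloor$ and $M=\lfloor(n-2K-1)/L\rfloor$ gives $\pr(T_n\geq L'j)\geq1/2$, hence (F1). Renormalization plays no other role in this paper.
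\end{remark}

Below, $C$ denotes a constant that depends only on $\lambda$ and $R$, and $n$ and $N$ are always taken large enough. We put
$$p_n=e^{-n^{2/3}},\qquad t_n=e^{n^{3/4}}.$$

\section{Crossings in finite volume}\label{crossings}

The next lemma uses only $\theta>0$. The choice of a time that balances exits through the top and through the sides of a box is borrowed from \cite{BG90}.

\begin{lemma}\label{cross}
There is a time $s_n\leq1/p_n$ such that, for all $x,y\in[1,n]$,
$$\pr\big((x,0)\to(y,s_n)\text{ inside }[1,n]\big)\geq p_n.$$
\end{lemma}

\begin{proof}
Let $\ell=\lceil\sqrt n\rceil$. Run the classical process on $\Z$ from $\{0\}$, and let $\sigma$ be the first time it occupies a site outside $(-\ell,\ell)$. Survival forces $\sigma<\infty$, and $\sigma$ has no finite atoms, so we can choose $s$ with $\pr(\sigma\leq s)=\theta/2$. Then, with probability at least $\theta/2$, the process is alive at time $s$ and has not left $(-\ell,\ell)$. By Markov's inequality, $s\leq 2m_{2\ell}/\theta\leq e^{C\ell}$.

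By symmetry, with probability $\theta/4$ we have $\sigma\leq s$ and the exit is at a site $z\in[\ell,\ell+R)$. By symmetry again, for each $u\leq s$ there is probability at least $\theta/4$ that $(0,0)$ is joined to $[0,\ell)\times\{u\}$ inside $(-\ell,\ell)$. Apply this from $(z,\sigma)$ with $u=s-\sigma$. With probability at least $\theta^2/16$, the point $(0,0)$ is then joined to $[\ell,3\ell)\times\{s\}$ inside $(-3\ell,3\ell)$. Hence there is $d\in[\ell,3\ell)$ such that, for either sign,
\begin{equation}\label{step}
\pr\big((0,0)\to(\pm d,s)\text{ inside }(-3\ell,3\ell)\big)\geq\theta^2/(32\ell).
\end{equation}

Let $x'$ be the point of $J=[3\ell,n-3\ell]$ nearest to $x$. The set $(x'+d\Z)\cap J$ has between $2$ and $\ell$ points. So there is a walk in $J$ from $x'$, with exactly $\ell$ steps of $\pm d$, that ends at some $y'$ within $9\ell$ of $y$: go to the point nearest to $y$, then oscillate. By \eqref{step}, a path inside $[1,n]$ follows this walk in time $\ell s$ with probability at least $(\theta^2/(32\ell))^\ell$.

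Following nearest neighbor arrows, a path moves a given distance $k\leq9\ell$ in one unit of time with probability at least $e^{-1-\lambda}\lambda^k/k!\geq e^{-C\ell\log\ell}$. Use this to go from $x$ to $x'$ and from $y'$ to $y$. The whole trip takes time $s_n=\ell s+2\leq e^{C\ell}$ and has probability at least $e^{-C\ell\log\ell}$. Since $\ell\log\ell=o(n^{2/3})$, the lemma follows.
\end{proof}

\section{Regeneration for the classical contact process}\label{classical}

Suppose that a forward and a backward cluster both last for a long time and do not meet. Then every time slab is pivotal for joining them. This is unlikely, because the total influence of $k$ independent slabs on an increasing event is of order at most $\sqrt k$. The same principle underlies the two-arm bound of \cite{AKN}.

\begin{proposition}\label{regen}
Let $I$ be an interval of $n$ sites, let $\emptyset\neq A\subset I$ and let $t\geq t_n$. Then
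\begin{itemize}
\item[(i)] $\pr(\xi^{A,I}_t\neq\emptyset,\ \xi^{A,I}_t\neq\xi^I_t)\leq e^{-n^2}$;
\item[(ii)] $\pr(\xi^{A,I}_t=\xi^I_t)\geq p_n/2$.
\end{itemize}
\end{proposition}

\begin{proof}
All paths are inside $I$. Put $s=s_n$ and $k=\lceil4n^6/p_n^2\rceil$. Fix $y\in I$ and let
$$G=\{y\in\xi^{A,I}_{ks}\},\qquad D=G^c\cap\{\xi^{A,I}_{ks}\neq\emptyset,\ y\in\xi^I_{ks}\}.$$
For $1\leq i\leq k$, let $E^i_{xz}$ be the event $(x,(i-1)s)\to(z,is)$, and let $X_i$ be the number of pairs $(x,z)\in I^2$ for which it occurs. The $X_i$ are independent and lie in $[0,n^2]$.

Let $\mathcal G_i$ be generated by the marks outside the time slab $((i-1)s,is]$. It determines the sets $A_i=\xi^{A,I}_{(i-1)s}$ and $B_i=\{z:(z,is)\to(y,ks)\}$. The event $G$ is the union of the $E^i_{xz}$ over $(x,z)\in A_i\times B_i$. By (F2), each $\Cov(\one_G,\one_{E^i_{xz}}\mid\mathcal G_i)$ is nonnegative. If $(x,z)\in A_i\times B_i$, then $E^i_{xz}$ implies $G$, so this covariance equals $\pr(E^i_{xz})\pr(G^c\mid\mathcal G_i)$. By Lemma \ref{cross},
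$$\Cov(\one_G,X_i\mid\mathcal G_i)\geq p_n\,\pr(G^c\mid\mathcal G_i)\,\one_{\{A_i\neq\emptyset,\,B_i\neq\emptyset\}}.$$
On $D$, both $A_i$ and $B_i$ are nonempty. Since $X_i$ is independent of $\mathcal G_i$, taking expectations gives $\Cov(\one_G,X_i)\geq p_n\pr(D)$. Summing over $i$ and using the Cauchy--Schwarz inequality,
$$k\,p_n\,\pr(D)\leq\Cov(\one_G,X_1+\dots+X_k)\leq n^2\sqrt k.$$
Thus $\pr(D)\leq1/(2n)$. Summing over $y$, the event in (i) has probability at most $1/2$ at time $ks$, whatever $A$ is.

This event decreases with $t$. It also fails as soon as $\xi^{A,I}$ agrees with a restarted process. By the Markov property, its probability at time $2n^2ks$ is at most $2^{-2n^2}$. Since $2n^2ks\leq t_n$, item (i) follows.

For (ii), condition on the marks after time $s$. If no path joins times $s$ and $t$, both processes are empty at time $t$. Otherwise choose the starting point $(z,s)$ of such a path. It is reached from $A\times\{0\}$ with probability at least $p_n$. So $\pr(\xi^{A,I}_t\neq\emptyset\text{ or }\xi^I_t=\emptyset)\geq p_n$, and we subtract the bound in (i).
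\end{proof}

We draw two consequences, both by superadditivity. The first follows the product bound for mean extinction times in \cite{SV}; see also \cite{M99}.

\begin{proposition}\label{rate}
We have $\pr(T_n\leq2t_n)\geq1/(7m_n)$, and $n^{-1}\log m_n$ converges to a limit $c_\infty\in(0,\infty)$.
\end{proposition}

\begin{proof}
For every integer $j\geq0$,
$$\pr\big(jt_n<T_n\leq(j+1)t_n\big)\leq\pr(T_n\leq2t_n)+e^{-n^2}.$$
This is trivial for $j=0$. For $j\geq1$, compare with the process restarted at time $(j-1)t_n$, using Proposition \ref{regen}(i). Now sum over $j<\lceil2m_n\rceil$. Since $t_n\geq1$, Markov's inequality shows that the left sides add up to at least $1/2$. Hence $\pr(T_n\leq2t_n)\geq1/(6m_n)-e^{-n^2}$, and the first claim follows from $m_n\leq\kappa^{-n}$.

If the process in $[1,a+b]$ is extinct, so are the independent processes in $[1,a]$ and $[a+1,a+b]$. With $t=2t_{a+b}$, inequality \eqref{geom} gives
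$$\frac1{7m_{a+b}}\leq\pr(T_a\leq t)\,\pr(T_b\leq t)\leq\frac{t^2}{m_am_b}.$$
So (F4) applies to $\log m_n$. The limit is positive by (F1).
\end{proof}

The second consequence is that closing the border between $V_1$ and $V_2$ has a fair chance of going unnoticed.

\begin{proposition}\label{split}
For $u=t_{3N}+1$, we have $\pr(\xi^V_u=\xi^{V_1}_u\cup\xi^{V_2}_u)\geq e^{-o(N)}$.
\end{proposition}

\begin{proof}
Let $f_n(t)=\E|\xi^{[1,n]}_t|$ and $x_n=f_n(t_n)$. For $t\in[t_n,t_{3n}]$, the process restarted at time $t-t_n$ contains $\xi^{[1,n]}_t$. By Proposition \ref{regen}(i), \eqref{geom} and (F1), the two differ with probability at most $e^{-n^2}+t/m_n\leq1/n$. Therefore
$$x_n-1\leq f_n(t)\leq x_n\qquad\text{for }t_n\leq t\leq t_{3n}.$$
For $a\leq b\leq2a$, cutting the interval in two gives
$$x_{a+b}\geq f_a(t_{a+b})+f_b(t_{a+b})\geq x_a+x_b-2.$$
By (F4), $x_n/n$ converges. Now take $t=t_{3N}$ and $\Delta=\xi^V_t\setminus(\xi^{V_1}_t\cup\xi^{V_2}_t)$. Then
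$$\E|\Delta|=f_{2N}(t)-2f_N(t)\leq x_{2N}-2x_N+2=o(N).$$
Suppose that all sites of $\Delta\cup[-R+1,R]$ are cleared during $[t,t+1]$. Then no path from $\Delta\times\{t\}$ reaches time $u=t+1$, and no arrow links $V_1$ and $V_2$ in this period. So $\xi^V_u=\xi^{V_1}_u\cup\xi^{V_2}_u$. By Jensen's inequality, the clearing has probability at least $\E\kappa^{|\Delta|+2R}\geq\kappa^{\E|\Delta|+2R}=e^{-o(N)}$.
\end{proof}

\section{Metastability}\label{meta}

We first show that, if both types survive, each one takes over its own half.

\begin{proposition}\label{home}
For every $\omega$, every $t\geq t_{3N}$ and $i=1,2$,
$$\pr\big(\tau^\omega_N>t,\ \xi^{V_i}_t\not\subset\{x:\zeta^\omega_t(x)=i\}\big)\leq e^{-N^2}.$$
\end{proposition}

\begin{proof}
By symmetry take $i=1$, and call the event $F_t$. It decreases with $t$, by \eqref{priority}. Let $h=t_{2N}$, and let $S\geq0$ be the first time at which type $1$ is present in $V_1$.

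We use an observation from \cite[Proposition 5.1]{PM}: before time $S$, type $2$ is neither blocked nor displaced. It therefore occupies exactly $\xi^{B,V}$, where $B=\{x:\omega(x)=2\}$. If $S>h$ and $\tau^\omega_N>h$, then $\xi^{B,V}_h$ is nonempty and differs from $\xi^V_h$, which also contains the particles of type $1$. By Proposition \ref{regen}(i), this has probability at most $e^{-4N^2}$.

On $\{S\leq h\}$, apply Proposition \ref{regen}(ii) in $V_1$ from time $S$ to time $2h$, starting from the particles of type $1$ in $V_1$. With conditional probability at least $p_N/2$, their paths inside $V_1$ reach every site of the process restarted at time $S$, and so all of $\xi^{V_1}_{2h}$. In that case $F_{2h}$ fails, by \eqref{priority}. Hence, for every $\omega$,
$$\pr(F_{2h})\leq e^{-4N^2}+1-p_N/2\leq1-p_N/4.$$
A restarted process contains $\xi^{V_1}$, so the Markov property gives $\pr(F_{2hj})\leq(1-p_N/4)^j$. Take $j=\lceil4N^2/p_N\rceil$ and note that $2hj\leq t_{3N}$.
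\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Regeneration for two types now follows at once.

\begin{proposition}\label{regen2}
There are times $r_N=e^{o(N)}$ such that, for all $\omega$ and $\omega'$,
$$\pr\big(\tau^\omega_N>r_N,\ \tau^{\omega'}_N>r_N,\ \zeta^\omega_{r_N}\neq\zeta^{\omega'}_{r_N}\big)\leq e^{-N}.$$
\end{proposition}

\begin{proof}
Let $u=t_{3N}+1$. Suppose that $\xi^V_u=\xi^{V_1}_u\cup\xi^{V_2}_u$, and that none of the four events of Proposition \ref{home} for $\omega$ and $\omega'$ occurs at time $u$. By Proposition \ref{split}, this has probability at least some $\delta_N=e^{-o(N)}$ that does not depend on $\omega,\omega'$. If $\tau^\omega_N>u$, then in $\zeta^\omega_u$ type $1$ occupies $\xi^{V_1}_u$, type $2$ occupies $\xi^{V_2}_u$, and every other site is empty. The same holds for $\omega'$. So at time $u$ either one of the two processes has lost a type, or they agree. Both outcomes persist. Apply the Markov property to the pair, and take $r_N=\lceil N/\delta_N\rceil u$.
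\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\varepsilon_N=e^{-N}+\pr(\tau_N\leq2r_N)$, which tends to $0$ by \eqref{lower} and (F1). Fix $\omega$. By Proposition \ref{regen2}, outside an event of probability at most $\varepsilon_N$, either $\tau^\omega_N\leq r_N$ or $\tau^\omega_N=\tau_N>2r_N$. Therefore, for all $t\geq0$,
\begin{gather}
\pr(r_N<\tau^\omega_N\leq2r_N)\leq\varepsilon_N,\label{window}\\
|\pr(\tau^\omega_N>t)-\pr(\tau_N>t)|\leq\varepsilon_N+\pr(\tau^\omega_N\leq r_N).\label{forget}
\end{gather}
For $s\geq r_N$, inequality \eqref{window} and the Markov property at time $s-r_N$ give $\pr(s<\tau_N\leq s+r_N)\leq\varepsilon_N$. For $s<r_N$ this holds by the definition of $\varepsilon_N$. Now \eqref{forget} and the Markov property at time $s$ give, for all $s,t\geq0$,
$$|\pr(\tau_N>s+t)-\pr(\tau_N>s)\pr(\tau_N>t)|\leq\varepsilon_N+\pr(s<\tau_N\leq s+r_N)\leq2\varepsilon_N.$$
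Put $g_N(t)=\pr(\tau_N>t\beta_N)$. We obtain $g_N(jt)-g_N(t)^j\to0$ for every integer $j\geq1$. Also $g_N(1)=e^{-1}$, because $\tau_N$ has a continuous law. Hence $g_N(t)\to e^{-t}$ for rational $t>0$, and then for all $t>0$ by monotonicity.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{log}

The lower bound on $\tau_N$ is contained in \eqref{lower}. The matching upper bound comes from the following inequality.

\begin{proposition}\label{root}
For every $\omega$ and $t$, we have $\pr(\tau^\omega_N\leq t)^2\geq\pr(T_{2N}\leq t)$.
\end{proposition}

\begin{proof}
As is customary for competing species, we place the empty state between the two types. Write type $1$ as $+1$ and type $2$ as $-1$, and order $\{-1,0,1\}^V$ coordinatewise. Consider an arrow from a site in state $v$ to a site in state $w$. If it points into $V_1$, the new state is $1$ when $\max(v,w)=1$, and $\min(v,w)$ otherwise. If it points into $V_2$, the new state is $-1$ when $\min(v,w)=-1$, and $\max(v,w)$ otherwise. Both rules are nondecreasing in $(v,w)$, and crosses also preserve the order. So the chain is monotone. Each jump changes one site, so it joins comparable states, and (F3) applies.

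Let $Z_i$ be the event that type $i$ is absent at time $t$. In this order $Z_1$ is decreasing and $Z_2$ is increasing. Both occur if $\xi^V_t=\emptyset$. Hence
$$\pr(T_{2N}\leq t)\leq\pr(Z_1\cap Z_2)\leq\pr(Z_1)\,\pr(Z_2)\leq\pr(\tau^\omega_N\leq t)^2.\eqno\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The limit $c_\infty$ was obtained in Proposition \ref{rate}. Fix $\epsilon>0$. By \eqref{lower}, $\pr(\tau_N\leq e^{(c_\infty-\epsilon)N})\to0$. By Propositions \ref{root} and \ref{rate}, from any configuration some type is lost within time $2t_{2N}$ with probability at least $(7m_{2N})^{-1/2}$. The Markov property gives
$$\E\tau_N\leq2t_{2N}\sqrt{7m_{2N}}=e^{c_\infty N+o(N)}.$$
By Markov's inequality, $\pr(\tau_N\geq e^{(c_\infty+\epsilon)N})\to0$.
\end{proof}

\begin{remark}\upshape
The second metastable state described in \cite{PM} is also recovered. By \eqref{geom} and Markov's inequality, $n^{-1}\log T_n\to c_\infty$ in probability, so $c_\infty$ is the same constant as in \cite{PM}. The proof of Theorem \ref{thm1}, with Proposition \ref{regen}(i) in place of Proposition \ref{regen2}, shows that $T_n$ is asymptotically exponential. The time $\tilde T_N$ at which both types are gone has the law of $T_{2N}$, so $\tau_N/\tilde T_N\to0$ in probability. Thus the remaining lifetime $\tilde T_N-\tau_N$ of the surviving type is asymptotically exponential, and $N^{-1}\log(\tilde T_N-\tau_N)\to2c_\infty$ in probability.
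\end{remark}

\end{document}
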